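\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{scholium}[theorem]{Scholium}
\newtheorem{example}[theorem]{Example}

\newcommand{\topic}[1]{\medskip\noindent\textsc{#1.}\enspace}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\open}{\mathsf{open}}
\newcommand{\peek}{\mathsf{peek}}
\newcommand{\pk}{\mathit{pk}}
\newcommand{\sk}{\mathit{sk}}
\newcommand{\PK}{\mathit{PK}}
\newcommand{\SK}{\mathit{SK}}
\newcommand{\Dep}{\mathrm{Dep}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The price of a feasible functional]{The Price of a Feasible Functional:\\
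Chosen-Ciphertext Security Needs Linearly Many Encryptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The black-box constructions of cryptography are among the motivating
examples of feasible functionals. This paper gives a lower bound on the
cost of one that has long been sought: a functional that turns any
semantically secure public-key scheme into a scheme secure against
chosen-ciphertext attack. In every fully black-box construction, the new
encryption algorithm must call the old one $\Omega(\kappa)$ times, where
$\kappa$ is the length of the old scheme's secret keys, messages and
coins. Hence there is no construction whose number of encryption calls
is independent of these lengths. Decryption is unrestricted. In
particular it may re-encrypt, which the impossibility theorem of Gertner,
Malkin and Myers does not allow. The bound holds already for non-adaptive
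attacks. It also holds in the presence of a random oracle, where a
construction of Koppula and Waters shows that its order is right. The
proof has two parts. The first is an oracle that opens any set of
ciphertexts whose plaintexts reveal their own coins, and that nonetheless
preserves semantic security. The second is an attack that, for each
construction, either reads the challenge through this oracle or extracts
one more secret key from the decryption algorithm.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\begin{quote}\it
Every program has (at least) two purposes: the one for which it was
written, and another for which it wasn't.\\
\hbox{}\hfill\rm --- Alan Perlis
\end{quote}
\medskip

Danner and Royer \cite{DR07} study programs that take functions as
inputs. Their type system guarantees that the cost of such a program is
bounded by a second-order polynomial, in the sense of Kapron and Cook
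\cite{KC96}. For substantial examples of these \emph{feasible
functionals} they point to the black-box constructions of cryptography,
which accept some increase in cost in return for a stronger guarantee.
Their analysis tells us what a given functional costs at most. We take
up the complementary question: what must a given guarantee cost,
whichever functional provides it?

The guarantee we consider is the one Perlis' epigram warns about. A
decryption program is written to read mail, and an attacker uses it to
learn keys. A public-key scheme is \emph{CPA-secure} (semantically
secure) when it withstands an eavesdropper. It is \emph{CCA-secure} when
it also withstands an attacker who may have ciphertexts of her choice
decrypted. Whether a black-box construction can turn the first kind of
scheme into the second is a major open problem; see \cite{HV24}.

Gertner, Malkin and Myers \cite{GMM07} ruled out \emph{shielding}
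constructions, those in which the new decryption algorithm never calls
the old encryption algorithm. Huguenin-Dumittan and Vaudenay \cite{HV24}
extended this to quantum reductions. But re-encryption during decryption
is just what the successful transformations do. The one of Fujisaki and
Okamoto \cite{FO99} encrypts once, re-encrypts once, and is secure in the
random oracle model. The one of Koppula and Waters \cite{KW19} replaces
the random oracle with a hinting pseudorandom generator, and encrypts a
constant number of times for each bit of the generator's seed. Once
re-encryption is allowed, we know of no earlier theorem that excludes
even a construction with two encryption calls.

We show that the cost paid by Koppula and Waters is unavoidable. There is
an oracle world with a scheme of CPA-security $2^{\Omega(\kappa)}$ and a
random oracle, in which \emph{every} construction that encrypts with $q$
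calls falls to an attack of cost $2^{O(q)}\cdot\mathrm{poly}(\kappa)$
(Theorem~\ref{t:main}). The attack makes only polynomially many
decryption queries, all of them before it sees the challenge. Key
generation and decryption may make any polynomial number of calls of any
kind. Consequently a fully black-box construction needs
$q=\Omega(\kappa)$, and none exists in which $q$ is independent of the
lengths used by the underlying scheme (Corollary~\ref{c:bb}).

This falls short of a full separation. A construction that spends a
large polynomial in $\kappa$ many calls is not excluded, and
\S\ref{S:finis} says where the argument stops.

\subsection*{Outline}
\S\ref{S:defs} fixes definitions. \S\ref{S:obstacles} describes the two
difficulties that re-encryption creates. \S\ref{S:oracles} introduces the
oracles and states the main theorem, and \S\ref{S:secure} proves that the
underlying scheme is secure. The goal of
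\S\S\ref{S:sim}--\ref{S:analysis} is to break an arbitrary construction.
\S\ref{S:sim} shows how to run its decryption algorithm on a guessed key,
\S\ref{S:attack} gives the attack, and \S\ref{S:analysis} analyzes it.
\S\ref{S:bb} draws the consequences for black-box constructions and
\S\ref{S:finis} lists what remains open.

\section{Notation and conventions}\label{S:defs}

\subsection{Strings}
Let $[q]=\{1,\dots,q\}$. We write $\ip{a}{s}$ for the inner product
modulo $2$, and $\mathbf 0$ for the zero string of length $\kappa$.
Asymptotic notation refers to $\kappa\to\infty$, and its constants are
absolute.

\subsection{Base schemes}
A \emph{base scheme of length $\kappa$} is a triple of functions
$(g,e,d)$ such that
\[
 d\bigl(\sk,\,e(g(\sk),m,r)\bigr)=m
 \qquad\text{for all }\sk,m,r\in\bits^\kappa .
\]
In the \emph{CPA game} an algorithm receives $\pk=g(\sk)$ for a uniform
$\sk$, names two messages $m_0$ and $m_1$, receives $e(\pk,m_b,r)$ for
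uniform $b$ and $r$, and guesses $b$. Its \emph{advantage} is
$|2\Pr[\text{the guess is }b]-1|$.

\subsection{Constructions}
An \emph{$(n,q)$-construction} is a triple $(\Gen,\Enc,\Dec)$ of
algorithms with access to a base scheme and to a function $H$. As usual,
$\Gen$ produces keys $(\PK,\SK)$, $\Enc(\PK,\mu)$ encrypts, and $\Dec$ is
deterministic. We require that:
\begin{itemize}
\item each algorithm makes at most $n$ calls in all;
\item $\Enc$ makes at most $q$ calls to $e$; and
\item for each base scheme, each $H$ and each bit $\mu$, decryption of
$\Enc(\PK,\mu)$ gives $\mu$ with probability at least $0.99$.
\end{itemize}
A scheme for longer messages yields one for bits with the same calls.

\emph{Conventions:} We take $n\ge\kappa$ and $1\le q\le n$. At the price
of a constant factor in $n$, we assume that no run repeats a query, that
each query $d(\sk,c)$ is preceded by the query $g(\sk)$, and that $\Enc$
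calls $e$ exactly $q$ times.

\subsection{Attackers and reductions}\label{S:defs:bb}
An \emph{attacker} receives $\PK$ and makes queries to
$\Dec(\SK,\cdot)$. It then receives $\Enc(\PK,\mu)$ for a uniform bit
$\mu$ and, with no more decryption queries, guesses $\mu$. This is the
non-adaptive (CCA1) game. An attacker for it is also one for the
adaptive game.

A construction is \emph{fully black-box} \cite{RTV04} when it runs in
polynomial time, at parameter $\kappa$ calls only the base scheme of
length $\kappa$, and has a \emph{reduction} $\mathcal R$ as follows.
Take any family of base schemes and any attacker $\mathcal A$, efficient
or not, with polynomially many decryption queries and non-negligible
advantage. Then $\mathcal R$, given access to both, runs in polynomial
time and has non-negligible advantage in the CPA game. The reduction may
run $\mathcal A$ on whatever inputs it likes and may rewind it. Its
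polynomial may depend on the one that bounds $\mathcal A$'s decryption
queries.

\section{What re-encryption changes}\label{S:obstacles}

Suppose that the base scheme publishes encryptions of information about
its own secret key. This need not help an eavesdropper. But an attacker
can put such a ciphertext in the place of one that $\Enc$ would have
made, and see whether $\Dec$ notices. That is the attack of \cite{GMM07}.
The next two examples show how re-encryption gets in its way.

\begin{example}[Everything is checked]\label{ex:fo}
Let $\Enc$ choose $x$ at random and send $e(\pk,x,H(0,x))$ together with
$\mu$ masked by a bit of $H(1,x)$. Let $\Dec$ recover $x$, re-encrypt,
and compare. Any substitution is rejected, so decryption queries reveal
nothing. To break this scheme we need a weakness in the base scheme that
opens the challenge directly.
\end{example}

\begin{example}[The checks depend on the ciphertext]\label{ex:cut}
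Let $\Enc$ encrypt $q$ redundant shares of $\mu$, hash the $q$
ciphertexts to select a few of them, and append the plaintexts and coins
of those selected. Let $\Dec$ re-encrypt these and decode from the
others. A substitution must avoid the selected positions, yet making it
changes the selection. The attacker therefore has to search for a
substitution that turns out not to be checked.
\end{example}

A general construction mixes the two. Worse, which ciphertexts $\Dec$
checks can depend on its secret key and on the plaintexts of ciphertexts
that it does not check. So we remove unchecked ciphertexts one at a time,
replacing each plaintext with zero, until every remaining ciphertext is
checked using only the remaining ones. If some removal affects the
result of decryption, we obtain a secret key as in
Example~\ref{ex:cut}. If none does, what remains determines $\mu$ and
reveals its own coins, and we open it as Example~\ref{ex:fo} requires.

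\section{The oracles}\label{S:oracles}

\begin{definition}[The world of length $\kappa$]\label{d:world}
Choose the following independently and uniformly: a function $H$ from
strings to $\bits^\kappa$; injections
\[
 g\colon\bits^\kappa\to\bits^{4\kappa},\qquad
 e\colon\bits^{4\kappa}\times\bits^\kappa\times\bits^\kappa\to\bits^{8\kappa};
\]
and a function $h$ from strings to $\bits^\kappa$. If $c=e(\pk,m,r)$, put
$u(c)=\pk$ and $\peek(c)=m$. Both are $\bot$ off the range of $e$. Let
$d(\sk,c)$ be $\peek(c)$ if $u(c)=g(\sk)$, and $\bot$ otherwise.

(a) For $a,z\in\bits^\kappa$, let
$w(\pk,m,a,z)=e(\pk,m',h(\pk,m,a,z))$. Here $m'=m$ if $\pk=g(\sk)$ with
$\ip a\sk=1$, and $m'=\mathbf 0$ otherwise.

(b) A \emph{probe} is a decision tree that queries $H,g,e,d,u$ and
$\peek$. A set of probes is \emph{closed} when each ciphertext in the
range of $e$ that some member passes to $\peek$ is also received by some
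member as the answer to an $e$-query. A union of closed sets is closed.
Given a finite set of probes, $\open$ returns the $e$-queries, with their
answers, made by the members of its largest closed subset.

Algorithms may query $H,g,e,d,u,w$ and $\open$. They may not query $h$,
and may use $\peek$ only inside probes. The \emph{cost} of an algorithm
is its number of queries, where a query to $\open$ counts as the sum of
the depths of its probes. Other computation is free.
\end{definition}

\begin{theorem}[Main theorem]\label{t:main}
There is a constant $\alpha$ such that, for all large $\kappa$, the world
of length $\kappa$ has the following properties.

(a) Suppose an algorithm of cost at most $2^{\kappa/10}$ plays the CPA
game against $(g,e,d)$, and let $\Delta$ be its advantage as a function
of the oracles. Then $\Ex[\Delta^2]\le2^{-\kappa/2}$.

(b) In an experiment that otherwise involves only $H$, an algorithm of
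cost $N$ can be simulated exactly by one that makes $N$ queries to $H$
and to nothing else.

(c) For each $(n,q)$-construction with $(2^qn)^\alpha\le2^{\kappa/20}$,
there is an attacker that has cost at most $(2^qn)^\alpha$, makes at most
$n^\alpha$ decryption queries, and guesses $\mu$ with probability at
least $3/4$. The two resource bounds hold whatever messages the attacker
receives.
\end{theorem}

Probabilities here include the choice of the oracles. Part (b) is
immediate: the simulator samples $g$, $e$ and $h$ for itself and runs the
probes.

\subsection*{Lazy sampling}
An \emph{entry} is an argument of $H$, $g$ or $e$ together with its
value. In the \emph{lazy world}, values of $H,g,e,h$ are drawn
independently and uniformly when first needed. The inverse lookups in
$d$, $u$, $\peek$ and $w$ consult only the entries drawn so far.

We call it a \emph{coincidence} when a uniformly drawn string of at least
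$\kappa$ bits equals a string that was produced independently of it. In
an experiment with $N$ operations, all coincidences together have
probability $O(N^22^{-\kappa})$.

\begin{lemma}\label{l:lazy}
If an experiment performs $N\le2^{\kappa/2}$ oracle operations, counting
those inside $w$ and $\open$, then passing to the lazy world changes its
outcome by statistical distance $O(N^22^{-\kappa})$.
\end{lemma}

\begin{proof}
Couple the two worlds entry by entry. They part only in two cases. One is
that a new value of $g$ or $e$ equals a string seen earlier. The other is
that a string that is the value of no entry so far is looked up and lies
in the range of $g$ or $e$. Both ranges have density at most
$2^{-2\kappa}$.
\end{proof}

\section{Security of the base scheme}\label{S:secure}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Play two independent copies of the game against the same oracles, with
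secret keys $\sk_1,\sk_2$, bits $b_1,b_2$ and guesses $b_1',b_2'$. Then
\[
 \Ex[\Delta^2]=\Ex\bigl[(-1)^{b_1+b_1'+b_2+b_2'}\bigr].
\]
So it suffices to show that the two views are nearly independent of
$(b_1,b_2)$. Let $N=O(2^{\kappa/10})$ bound the number of operations.
Call a ciphertext \emph{sealed} once it has been returned by a challenger
or by $w$.

In the lazy world the coins of a sealed ciphertext are uniform, and no
answer depends on them until $e$ is queried at them. This is so even
inside a probe that has learned $\sk_1$ and $\sk_2$, because neither $d$
nor $\peek$ returns coins. By Lemma~\ref{l:lazy}, except with probability
$O(N^22^{-\kappa})$, no $e$-query of the algorithm or of a probe is at the
argument of a sealed ciphertext.

In that case a probe that peeks at a sealed ciphertext belongs to no
closed set. Hence $\open$ agrees with the variant that stops and discards
each probe as soon as it asks to peek at a sealed ciphertext. Replace
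$\open$ with this variant, and pass to the lazy world.

Now $b_1$ and $b_2$ affect only the plaintexts of sealed ciphertexts
under the two challenge keys. The same holds for the use of $\sk_1$ and
$\sk_2$ inside $w$. The sealed ciphertexts themselves are uniform strings.
Barring coincidences, those plaintexts affect an answer only through a
$d$-query at $\sk_1$ or $\sk_2$. So until the algorithm or a running probe
submits one of these keys, the views are independent of
$(\sk_1,\sk_2,b_1,b_2)$. Such a submission has probability
$O(N2^{-\kappa})$. Thus $\Ex[\Delta^2]=O(N^22^{-\kappa})\le2^{-\kappa/2}$.
\end{proof}

\section{Decrypting with a guessed key}\label{S:sim}

Fix an $(n,q)$-construction. Through \S\ref{S:analysis} we work in the
lazy world. Each experiment will have at most $(2^qn)^\alpha$ operations,
so Lemma~\ref{l:lazy} and coincidences contribute errors
$2^{-\Omega(\kappa)}$. Since $n\le2^{\kappa/(20\alpha)}$, these errors are
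$O(n^{-3})$.

\subsection{What the attacker does not know}
At any moment, let $T$ be the attacker's view. Let the \emph{hidden
record} $V$ consist of $\SK$ and of the entries drawn by $\Gen$, by the
decryption oracle, and inside $w$, with those of $\Gen$ marked. A
\emph{key of $\Gen$} is an entry $g(\sk)=\pk$ drawn by $\Gen$. There are
at most $n$ of these.

Let $\Dep(V)$ be the set of queries whose answers currently rest on an
entry of $V$. It contains the argument of each entry. For each $e$-entry
$(\pk,m,r)\mapsto c$ it also contains $u(c)$, and $d(\sk,c)$ for the
first entry $g(\sk)=\pk$ if there is one. So $|\Dep(V)|\le3|V|$.

\begin{lemma}[Learning]\label{l:learn}
Suppose that always $|V|\le v$. With $O(n^3v/\varepsilon)$ queries the
attacker can reach, except with probability $n^{-3}$, a view $T$ such
that each query it has not yet asked lies in $\Dep(V)$ with probability
less than $\varepsilon$ given $T$.
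\end{lemma}

\begin{proof}
Fix the set $\Dep(V)$ at the start. While some unasked query lies in it
with conditional probability at least $\varepsilon$, ask the first such
query (preceded by $g(\sk)$ if it is a $d$-query). The expected number of
these queries that lie in $\Dep(V)$ is at least $\varepsilon$ times the
expected number asked, and is at most $3v$. Stop after $3n^3v/\varepsilon$
of them and apply Markov's inequality.
\end{proof}

\subsection{Simulated runs}
Fix a view $T$. A \emph{sample} is a hidden record drawn from the
conditional distribution of $V$ given $T$. We write $V_0$ for the true
record, $V_1,V_2,\dots$ for independent samples, and $\SK_i$ for the key
in $V_i$.

Let $E$ be the record of a run of $\Enc$. It consists of the ciphertext
$C$ and the entries read, among them the $e$-entries
$(\pk_j,m_j,r_j)\mapsto c_j$ for $j\in[q]$.

\begin{definition}\label{d:run}
For $S\subseteq[q]$, the run $D_i(S)$ is $\Dec(\SK_i,C)$ with its queries
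answered as follows.

(a) A query to $H$, $g$ or $e$ is answered from $V_i$ if possible, else
from $E$ if possible, else by the oracle.

(b) For a query $d(\sk,c)$, let $\pk$ be the answer the run got to
$g(\sk)$. Look for an $e$-entry with value $c$ in $V_i$, in $T$, among
the run's own entries, and in $E$, in that order. If there is none, or
its public key is not $\pk$, answer $\bot$. If it is found only as the
$j$-th entry of $E$, and $j\notin S$, answer $\mathbf 0$. Otherwise answer
with its plaintext.

The run \emph{finds} $j$ when it gets $c_j$ as the answer to an
$e$-query.
\end{definition}

Now let $K$ be a set of entries known to the attacker that includes those
of $T$. An index $j$ is \emph{private} when $(\pk_j,m_j,r_j)$ has no
entry in $K$ and $\pk_j$ is the value of no $g$-entry of $K$ or $E$. Let
$P$ be the set of private indices. For $S\subseteq P$, write $D_i[S]$ for
$D_i(S\cup([q]\setminus P))$. So $D_i[S]$ sees zero in place of the
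private plaintexts outside $S$.

Put $M=n^5$ and, for $S\subseteq P$,
\[
 \Phi(S)=\{\,j\in P : D_i[S']\text{ finds }j
   \text{ for some }i\in[M]\text{ and }S'\subseteq S\,\}.
\]
The range of $S'$ makes $\Phi$ monotone.

\begin{definition}[Elimination]\label{d:elim}
Let $S_0=P$. If $S_k\not\subseteq\Phi(S_k)$, let $j_k$ be the least
element of $S_k\setminus\Phi(S_k)$, let $S_{k+1}=S_k\setminus\{j_k\}$, and
call the pair $(P\setminus S_k,\,j_k)$ a \emph{step}. There are at most
$q$ steps. Let $S_*$ be the last set.
\end{definition}

\begin{lemma}\label{l:elim}
For each step, $\Phi(S_k)\subseteq S_{k+1}$. Moreover $\Phi(S_*)=S_*$,
and $S_*$ contains every $S$ with $S\subseteq\Phi(S)$.
\end{lemma}

\begin{proof}
We have $\Phi(S_0)\subseteq S_0$. If $\Phi(S_k)\subseteq S_k$, then
$\Phi(S_k)\subseteq S_{k+1}$ by the choice of $j_k$, and so
$\Phi(S_{k+1})\subseteq S_{k+1}$ by monotonicity. At the end also
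$S_*\subseteq\Phi(S_*)$. Finally, if $S\subseteq\Phi(S)$ and
$S\subseteq S_k$, then $S\subseteq\Phi(S_k)\subseteq S_{k+1}$.
\end{proof}

\section{The attack}\label{S:attack}

\subsection{Trials}
A \emph{trial} guesses a step and makes the corresponding substitution.
It uses the samples of a fixed view $T$.
\begin{enumerate}
\item Choose a bit $\mu$, a set $R\subseteq[q]$, an index $j\in[q]$ and
strings $a,z\in\bits^\kappa$, all uniformly. There are $L=q2^q$ pairs
$(R,j)$. If $j\in R$, stop.
\item Run $\Enc(\PK,\mu)$ and pass all its queries to the oracles, but
\emph{substitute} some of the answers. For $\ell\in R$, answer the
$\ell$-th $e$-query with $e(\pk_\ell,\mathbf 0,r')$ for a fresh uniform
$r'$. Answer the $j$-th with $w(\pk_j,m_j,a,z)$. Let $E$ be the record of
the run as $\Enc$ saw it, that is, with the substituted answers.
\item Draw fresh samples $V_1,\dots,V_M$, and carry out $D_i(S)$ for all
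$i\in[M]$ and all $S\subseteq[q]$.
\end{enumerate}
The trial is \emph{accepted}, relative to $K$, when $(R,j)$ is one of the
steps determined by $E$, $K$ and these runs. Its \emph{key} is $\pk_j$.

\textbf{N.B.} Acceptance depends on $K$, but the queries that a trial
makes do not. A trial makes at most $N_0=O(M2^qn)$ queries.

\subsection{Stages}
Set
\[
 W=L^2N_0,\qquad \rho=\frac1{20000\,nq^2},\qquad
 t=\lceil100\kappa/\rho^2\rceil,\qquad B=400\,tL .
\]
A \emph{stage} has four parts.

\smallskip\noindent\emph{Learning.} Apply Lemma~\ref{l:learn}, with the
$\varepsilon$ chosen below. Let $T$ be the resulting view. All samples in
this stage are drawn given $T$.

\smallskip\noindent\emph{Warm-up.} Run $W$ trials. Let $K$ consist of the
entries of $T$ and those that the oracles returned during these trials.

\smallskip\noindent\emph{Testing.} Run $B$ more trials. Submit the
ciphertexts of the first $t$ accepted ones (or of all, if there are
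fewer) to the decryption oracle. For each, let $X=1$ if the answer is the
trial's bit $\mu$, and $X=0$ otherwise.

\smallskip\noindent\emph{Extraction.} For each $\pk$ that is the key of a
submitted trial, find an $s\ne\mathbf 0$ that maximizes
$\bigl|\sum X\cdot(-1)^{\ip as}\bigr|$, where the sum is over the
submitted trials with key $\pk$. Query $g(s)$.

\subsection{The challenge}\label{S:challenge}
The attacker begins by querying $g(\mathbf 0)$. It chooses $\sigma$
uniformly from $[n^4]$ and carries out $\sigma-1$ stages, followed by the
learning and warm-up of stage $\sigma$. It then asks for the challenge
$C$ and draws samples $V_1,\dots,V_{M+1}$.

For $i\in[M]$ and $b\in\bits^q$, the probe $(i,b)$ runs $\Dec(\SK_i,C)$.
It answers queries to $H$, $g$ and $e$ from $V_i$ if possible, and passes
them to the oracles otherwise. On a query $d(\sk,c)$, where the run has
been told that $g(\sk)=\pk$, it follows the first clause that applies.
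\begin{enumerate}
\item[(i)] If $c$ is the value of an $e$-entry of $V_i$, of $K$, or of
the run itself, answer from that entry.
\item[(ii)] If $u(c)\ne\pk$, answer $\bot$.
\item[(iii)] If the entry for $g(\sk)$ came from the oracle or belongs to
$T$, pass the query to $d$.
\item[(iv)] Suppose $c$ is the $\ell$-th distinct ciphertext to reach this
clause. Answer $\peek(c)$ if $\ell\le q$ and $b_\ell=1$, and $\mathbf 0$
otherwise.
\end{enumerate}
The attacker calls $\open$ on these $M2^q$ probes. Finally it runs
$\Dec(\SK_{M+1},C)$ as a probe would, with one change. In clause (iv) it
answers with the plaintext of $c$ if $\open$ returned an entry with value
$c$, and with $\mathbf 0$ otherwise. Its guess is the output of this run.

\subsection{Resources}
Let $N_1=(2^qn)^{O(1)}$ bound the number of queries made by the attacker,
its probes and the challenge encryption in one warm-up, one testing and
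the challenge. Take $\varepsilon=1/(n^3N_1)$. The hidden record always has
at most $v=n+n^4(tn+W+B)$ entries. Thus the whole attack has
$(2^qn)^{O(1)}$ operations and makes at most $n^4t=n^{O(1)}$ decryption
queries. We take $\alpha$ large enough to cover these bounds and the
entries of all samples.

The attacker gives up if its view has probability zero in the real game,
or if it would exceed these bounds. So they hold for arbitrary messages.

\section{Analysis}\label{S:analysis}

\subsection{An idealized stage}
Fix a stage number $\sigma$, and let $T$ be the view after that stage's
learning. In the \emph{ideal stage}, $V_0$ is a sample given $T$. An
independent \emph{tape} $F$ assigns to each argument of $H,g,e$ its value
in $T$ if it has one, and an independent uniform value otherwise. Then:
\begin{itemize}
\item Encryptions, simulated runs and probes use $F$ as their oracle for
$H,g,e$. Substituted ciphertexts are independent uniform strings.
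\item A query to $d$, $u$ or $\peek$ gets its old answer if it occurs in
$T$. Otherwise it is answered from the entries of $T$, of the run that
asks, and of the encryption being processed.
\item The decryption oracle answers $H,g,e$ from $V_0$ if possible and
from $F$ otherwise. It answers $d$ from the entries of $V_0$, of $T$, of
its own run, and of the encryption being processed. Each substituted
ciphertext carries the plaintext that $e$ or $w$ would have put in it.
\end{itemize}

\begin{lemma}[Idealization]\label{l:ideal}
The warm-up followed by the testing can be coupled with its ideal version
so that all answers agree, except with probability $O(n^{-3})$. The same
holds for the warm-up followed by the challenge and a decryption of the
challenge.
\end{lemma}

\begin{proof}
Given $T$ and the true hidden record $V_0$, the entries not yet drawn are
uniform, so we may take them from $F$. Answers can then differ in two
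ways.

First, the attacker, a probe or an encryption may ask a query in
$\Dep(V_0)$ that does not occur in $T$. In the ideal stage there are at
most $N_1$ such candidate queries. They are independent of $V_0$ given
$T$, since the decryption queries come last. By Lemma~\ref{l:learn} this
case has probability at most $n^{-3}+N_1\varepsilon$.

Second, a run may produce a key or ciphertext that is the value of a new
entry which neither it nor the encryption it processes has read. Or it
may query $e$ at the coins of a substituted ciphertext, or a new value
may equal an older string. In each case the string concerned is uniform
and independent of that run, so this is a coincidence.
\end{proof}

The \emph{honest experiment} is the following part of the ideal stage.
After the warm-up, encrypt a uniform bit $\mu$ without substitutions,
draw $V_1,\dots,V_M$, and form $S_0,\dots,S_*$. Define
\[
 p_\sigma=\Pr\bigl[D_0[S_*]\text{ outputs }\mu\bigr].
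\]
The probability is over everything, including the oracles and the earlier
stages. The run $D_0[S_0]$ is an ordinary decryption. So correctness and
Lemma~\ref{l:ideal} give
\begin{equation}\label{e:correct}
 \Pr\bigl[D_0[S_0]\text{ outputs }\mu\bigr]\ge0.99-o(1).
\end{equation}
We show that a large $p_\sigma$ lets the attacker read the challenge, and
that a small one yields a key.

\subsection{Reading the challenge}

\begin{lemma}[Opening]\label{l:open}
If the attacker asks for the challenge in stage $\sigma$, it guesses $\mu$
with probability at least $p_\sigma-o(1)$.
\end{lemma}

\begin{proof}
Work in the ideal stage, and let $E$ be the record of the challenge. We
bar coincidences, including those within a sample taken together with
$T$. Each sample is distributed as the true record, so these too are
negligible.

Compare a probe with Definition~\ref{d:run}. If clause (i) finds $c$ in
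$K$ but not in $V_i$, $T$ or the run's own entries, then $c=c_j$ for a
non-private $j$. A query that gets past clause (ii) has $c=c_j$ and
$\pk=\pk_j$ for some $j$ whose argument is not in $K$.

In clause (iii), the entry $g(\sk)=\pk_j$ lies in $K$ or $E$. Otherwise
$\Enc$ would have produced a tape value without reading it. So $j$ is not
private, and the probe answers with $m_j$, as each $D_i[S]$ does.

In clause (iv), $\pk_j$ is the value of a $g$-entry of $V_i$ that is not
in $T$. It is then the value of no $g$-entry of $K$ or $E$, and so $j$ is
private. At most $q$ ciphertexts reach this clause.

It follows that the probe $(i,b)$ is the run $D_i[S]$, where $S$ is the
set of indices at which it peeks. Conversely, each $D_i[S]$ is the run of
a probe that peeks only inside $S$.

Suppose a closed set of probes peeks, in all, at the set $U$. Then
$U\subseteq\Phi(U)$, and so $U\subseteq S_*$ by Lemma~\ref{l:elim}. The
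set of all probes that peek only inside $S_*$ is closed, because
$\Phi(S_*)=S_*$. Hence it is the largest closed set, and the private
indices whose entries $\open$ returns are exactly those in $S_*$.

The attacker's last run is therefore $D_{M+1}[S_*]$. Given $T$, the
records $V_0$ and $V_{M+1}$ have the same distribution, and each is
independent of $\mu$, $E$, $F$, $K$ and $S_*$. So this run outputs $\mu$
with probability $p_\sigma$.
\end{proof}

\subsection{Extracting a key}
Consider one trial after the warm-up of the ideal stage. If it is
accepted, define $X$ as in the testing. If moreover its key is
$g(\sk)$ for a key of $\Gen$, let $\beta=\ip a\sk$ and
\[
 Y=L\cdot X\cdot(2\beta-1).
\]
In all other cases let $Y=0$. The key of an accepted trial has no entry
in $K$, so $\sk\ne\mathbf 0$. Thus $\beta$ is a uniform bit, independent
of the rest of the trial.

\begin{lemma}[Substitution]\label{l:subst}
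(a) Given $T$ and the warm-up, a trial is accepted with probability at
most $q/L$.

(b) If $p_\sigma\le0.9$, then $\Ex[Y]\ge0.04$.
\end{lemma}

\begin{proof}
Fix $T$, the warm-up, and a pair $(R,j)$ with $j\notin R$. Outside $K$ the
tape is still uniform. Restrict to the event $R\cup\{j\}\subseteq P$. On
this event each substitution replaces a fresh uniform value by another.
Also, $\Enc$ never decrypts a substituted ciphertext, since it has not
queried $g$ at the secret key.

So on this event, the triple consisting of $\mu$, $E$, and $F$ overwritten
by $E$ has the same distribution in the trial as in the honest
experiment. The runs $D_i[S]$ depend on the tape only through its
overwritten version. Hence a trial with pair $(R,j)$ is accepted with
exactly the probability that $(R,j)$ is a step of the honest experiment,
and on these events the runs have the same joint distribution. There are
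at most $q$ steps, and (a) follows.

For (b), suppose the trial is accepted with
$(R,j)=(P\setminus S_k,j_k)$ and its key is a key of $\Gen$. The
ciphertexts with indices in $R$ contain $\mathbf 0$. The $j$-th contains
$m_j$ if $\beta=1$ and $\mathbf 0$ if $\beta=0$. So the decryption oracle
follows $D_0[S_k]$ if $\beta=1$, and $D_0[S_{k+1}]$ if $\beta=0$, until
that run finds an index in $R\cup\{j\}$. By Lemma~\ref{l:elim}, such an
index lies outside $\Phi(S_k)$.

We bound the chance of this in the honest experiment. Given $T$, $K$, $F$
and $E$, the records $V_0,\dots,V_M$ are independent and identically
distributed. Call $(S,\ell)$ \emph{likely} if $D_0[S]$ finds $\ell$ with
conditional probability at least $n^{-3}$. Except with probability
\[
 \theta=q2^q(1-n^{-3})^M\le n2^ne^{-n^2},
\]
each likely pair is found by one of $V_1,\dots,V_M$. In that case no pair
$(S,\ell)$ with $S\subseteq S_k$ and $\ell\in P\setminus\Phi(S_k)$ is
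likely. The sets $S_k$ do not depend on $V_0$. Summing over steps, the
total error from these events is at most $q(qn^{-3}+\theta)=o(1)$.

Let $X_k$ indicate that $D_0[S_k]$ outputs $\mu$. Summing over the $L$
pairs and averaging over $\beta$, we have shown that
\begin{equation}\label{e:tele}
 \Ex[Y]=\tfrac12\,\Ex\Bigl[\;\sum_k{}'\,(X_k-X_{k+1})\Bigr]\pm o(1).
\end{equation}
The sum ranges over the steps of the honest experiment for which
$\pk_{j_k}$ is the value of a key of $\Gen$.

For any other step, $X_k=X_{k+1}$ unless $D_0[S_k]$ is told that
$g(\sk)=\pk_{j_k}$ for some $\sk$. That entry is not $\Gen$'s, and by
privacy it is not in $K$ or $E$. If it comes from the tape, we have a
coincidence. If it comes from $V_0$, then $\Enc$ has written down an
element of the range of $g$ whose preimage was queried neither by $\Gen$
nor by $\Enc$. Now $\Gen$ followed by a fresh run of $\Enc$ is, taken by
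itself, an algorithm with $2n$ queries. It does such a thing with
probability $O(n2^{-3\kappa})$.

By Lemmas~\ref{l:lazy} and~\ref{l:ideal}, including the other steps
therefore changes \eqref{e:tele} by $O(qn^{-3})=o(1)$. The full sum
telescopes. With \eqref{e:correct} we obtain
$\Ex[Y]\ge\frac12(0.99-p_\sigma)-o(1)\ge0.04$.
\end{proof}

The factor $L$ in $Y$ is exponential. So for all we know so far, the
expectation could come from exponentially rare tapes, and polynomially
many decryption queries would miss it. The purpose of the warm-up is to
prevent this. Let $Z$ be $L$ times the probability that a trial is
accepted, given $T$, the warm-up and $F$.

\begin{lemma}[Second moment]\label{l:moment}
$\Ex[Z^2]\le2q^2$.
\end{lemma}

\begin{proof}
$\Ex[Z^2]$ is $L^2$ times the probability that two independent trials on
the same tape are both accepted. Say that they \emph{collide} if both read
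the tape at an argument outside $K$. Up to the first collision, the
second trial runs as it would if the tape outside $K$ were drawn afresh.
So by Lemma~\ref{l:subst}(a),
\[
 \Ex[Z^2]\le q^2+L^2\Pr[\text{collision}].
\]
Given $T$ and $F$, the sets of arguments read by these two trials and by
the $W$ warm-up trials are independent and identically distributed. This
is where we use that a trial's queries do not depend on $K$. If $\pi_x$ is
the probability that a trial reads $x$, then
\[
 \Pr[\text{collision}\mid T,F]\le\sum_x\pi_x^2(1-\pi_x)^W
 \le\frac1W\sum_x\pi_x\le\frac{N_0}W=\frac1{L^2}.
\]
Hence $\Ex[Z^2]\le q^2+1$.
\end{proof}

\begin{lemma}[Progress]\label{l:progress}
If $p_\sigma\le0.9$, then with probability at least $10^{-5}n^{-2}$ stage
$\sigma$ queries a key of $\Gen$ that the attacker had not queried before.
\end{lemma}

\begin{proof}
Work in the ideal stage. Let $\omega$ consist of $T$, the warm-up, $F$
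and $V_0$. Given $\omega$, the trials of the testing, together with their
values of $X$, are independent and identically distributed.

Let $G=\Ex[Y\mid\omega]$, so that $|G|\le Z$, and let $Z_1=200q^2$. By
Lemma~\ref{l:moment}, the event $Z>Z_1$ contributes at most
$2q^2/Z_1=0.01$ to $\Ex[G]$. Call $\omega$ \emph{good} if $G\ge0.01$ and
$Z\le Z_1$. By Lemma~\ref{l:subst}(b),
\[
 0.03\le0.01+Z_1\Pr[\omega\text{ is good}].
\]
So $\omega$ is good with probability at least $10^{-4}q^{-2}$.

Fix a good $\omega$. A trial is accepted with probability
$Z/L\ge0.01/L$. Hence, with probability $1-o(1)$, at least $t$ of the $B$
trials are accepted. Since $G/Z\ge0.01/Z_1$ and $\Gen$ has at most $n$
keys, one of them, say $g(\sk)=\pk$, satisfies
\[
 \Ex\bigl[\,I\cdot X\cdot(2\ip a\sk-1)\;\big|\;\omega,\text{ accepted}\bigr]
 \ge\frac{0.01}{nZ_1}=\rho ,
\]
where $I$ indicates that the trial's key is $\pk$. This key is not in
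$K$, as it is the key of an accepted trial.

When $I=1$, the string $a$ affects the trial only through $\ip a\sk$. For
$s\notin\{\mathbf 0,\sk\}$, the bit $\ip as$ is uniform and independent of
$\ip a\sk$. Thus $I\cdot X\cdot(-1)^{\ip as}$ has conditional mean $0$ for
these $s$, and conditional mean at most $-\rho$ for $s=\sk$.

By Hoeffding's inequality, the averages over $t$ accepted trials are all
within $\rho/3$ of their means, except with probability
$2^{\kappa+1}e^{-t\rho^2/18}=o(1)$. In that case the extraction queries
$g(\sk)$. By Lemma~\ref{l:ideal}, the real stage succeeds with probability
at least $(1-o(1))10^{-4}n^{-2}-O(n^{-3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
Imagine running all $n^4$ stages. Each of the at most $n$ keys of $\Gen$
is queried for the first time at most once. So by
Lemma~\ref{l:progress}, at most $10^5n^3$ stage numbers $\sigma$ have
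$p_\sigma\le0.9$. The attacker chooses one of the others with probability
$1-o(1)$. By Lemmas~\ref{l:open} and~\ref{l:lazy}, it guesses $\mu$ with
probability at least $0.9-o(1)\ge3/4$. The resource bounds were checked in
\S\ref{S:attack}.
\end{proof}

\section{Black-box constructions}\label{S:bb}

\begin{corollary}\label{c:bb}
(a) In each fully black-box construction of a CCA1-secure scheme from a
CPA-secure one, $\Enc$ makes more than $\kappa/(40\alpha)$ calls to $e$ in
the worst case, for all large $\kappa$.

(b) Suppose the base scheme at security parameter $\lambda$ may have any
polynomial length $\kappa(\lambda)\ge\lambda$. Then there is no fully
black-box construction in which the number of calls that $\Enc$ makes to
$e$ is bounded by a polynomial in $\lambda$ that does not depend on
$\kappa(\cdot)$.
\end{corollary}

\begin{proof}
(a) Suppose that $q\le\kappa/(40\alpha)$ for infinitely many $\kappa$.
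Since $n$ is polynomial in $\kappa$, Theorem~\ref{t:main}(c) applies to
all large such $\kappa$. Choose independent worlds for all lengths. Let
$\mathcal A$ be the theorem's attacker at these lengths, and let it guess
at random at the others.

At each of these lengths, with probability at least $3/8$ over the world,
$\mathcal A$ guesses correctly with probability at least $0.6$. By
independence, almost surely this happens infinitely often.

At length $\kappa$ the reduction makes polynomially many calls to
$\mathcal A$. Each call to $\mathcal A$ at length $\kappa$ can be answered
at cost at most $2^{\kappa/20}$, rewinding included. Calls at other
lengths do not touch this world. So Theorem~\ref{t:main}(a) applies to
$\mathcal R$ composed with $\mathcal A$. By Markov's inequality and the
Borel--Cantelli lemma, almost surely its advantage is at most
$2^{-\kappa/8}$ for all large $\kappa$. Any choice of worlds with both
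properties contradicts the definition in \S\ref{S:defs:bb}.

(b) If $q(\lambda)$ is the bound, index the worlds by $\lambda$ and repeat
the argument with $\kappa(\lambda)=\lambda+\lceil40\alpha\rceil q(\lambda)$.
\end{proof}

Each call costs at least one step in the cost model of \cite{DR07}. So
part (a) also bounds from below the time complexity of any program that
computes such a functional.

\begin{scholium}[The order is right]
Theorem~\ref{t:main} lets the construction call $H$ freely. By part (b) of
the theorem, anything that a random oracle provides against
$2^{\Omega(\kappa)}$ queries remains available: pseudorandom functions,
collision-resistant hashing, signatures and hinting generators. With a
hinting generator whose seed has $\kappa$ bits, the black-box
transformation of \cite{KW19} is CCA-secure and makes $O(\kappa)$
encryption calls. So when these primitives are supplied at length
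$\kappa$, the number of calls needed is $\Theta(\kappa)$. Any improvement
of our bound must give up the random oracle.
\end{scholium}

\begin{scholium}[Fujisaki--Okamoto]
The theorem breaks Example~\ref{ex:fo} although $H$ is a random function.
This does not conflict with the proof in \cite{FO99}. That proof simulates
$H$ for an attacker that has no other route to it, whereas here the
weakness $\open$ of the base scheme itself evaluates $H$.
\end{scholium}

\begin{remark}[Related work]
The oracles $u$ and $w$ adapt those of Gertner, Malkin and Myers
\cite{GMM07}, and the plan of recovering keys by substituting ciphertexts
is theirs. The use of inner products in $w$ follows Goldreich and Levin
\cite{GL89}. Learning likely queries and then sampling a consistent secret
comes from Impagliazzo and Rudich \cite{IR89} and Barak and Mahmoody
\cite{BM09}. The gap between recovering a plaintext and recovering its
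coins also underlies the separation of trapdoor functions from public-key
encryption by Gertner, Malkin and Reingold \cite{GMR01}. Lower bounds on
the number of calls in other black-box constructions were proved by
Gennaro, Gertner, Katz and Trevisan \cite{GGKT05}. Brzuska, Farshim and
Mittelbach \cite{BFM15} showed, assuming indistinguishability obfuscation,
that several specific transformations, including that of \cite{FO99},
cannot be instantiated. Our result is unconditional and concerns every
construction with few encryption calls, but it addresses only black-box
reductions. What is added here is the largest-closed-set oracle, the
elimination sequence that matches it, and the substitution of ciphertexts
at positions that are determined only after the substitution is made.
\end{remark}

\section{Conclusions}\label{S:finis}

A functional that upgrades semantic security to chosen-ciphertext security
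by black-box means must encrypt a number of times proportional to the
length of the underlying scheme's coins. Re-encryption does not avoid this
cost, and neither does a random oracle. Several questions remain.

\topic{The full separation}
The factor $2^q$ has two sources. A trial guesses the set $R$, and the
probes enumerate which ciphertexts to peek at. Both are plain searches,
and they are harmless only because $2^q$ is far below $2^\kappa$. To
exclude all polynomial $q$, one must replace them with oracles that carry
out these searches and still cannot find a secret key. By \cite{KW19},
such oracles would also have to break every hinting generator built in a
black-box way from the base scheme. We do not know how to do this.

\topic{Several lengths}
Our constructions use the base scheme at a single length. One that also
uses a much shorter length may rest its security on the shorter scheme,
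and a general bound would have to be stated in terms of the shortest
length used.

\topic{Other measures}
We have counted calls. The labels in the type system of \cite{DR07} track
something different, the nesting of calls. It would be interesting to know
whether a construction can make all its encryption calls at bounded
nesting depth, however many it makes.

\begin{thebibliography}{GGKT05}\small

\bibitem[BFM15]{BFM15}
C.~Brzuska, P.~Farshim, and A.~Mittelbach, \emph{Random-oracle
uninstantiability from indistinguishability obfuscation}, TCC 2015.

\bibitem[BM09]{BM09}
B.~Barak and M.~Mahmoody-Ghidary, \emph{Merkle puzzles are optimal: an
$O(n^2)$-query attack on any key exchange from a random oracle},
CRYPTO 2009.

\bibitem[DR07]{DR07}
N.~Danner and J.~S. Royer, \emph{Adventures in time and space}, Logical
Methods in Computer Science \textbf{3} (2007), no.~1:9, 1--53.

\bibitem[FO99]{FO99}
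E.~Fujisaki and T.~Okamoto, \emph{Secure integration of asymmetric and
symmetric encryption schemes}, CRYPTO 1999.

\bibitem[GGKT05]{GGKT05}
R.~Gennaro, Y.~Gertner, J.~Katz, and L.~Trevisan, \emph{Bounds on the
efficiency of generic cryptographic constructions}, SIAM Journal on
Computing \textbf{35} (2005), 217--246.

\bibitem[GL89]{GL89}
O.~Goldreich and L.~Levin, \emph{A hard-core predicate for all one-way
functions}, STOC 1989.

\bibitem[GMM07]{GMM07}
Y.~Gertner, T.~Malkin, and S.~Myers, \emph{Towards a separation of
semantic and CCA security for public key encryption}, TCC 2007.

\bibitem[GMR01]{GMR01}
Y.~Gertner, T.~Malkin, and O.~Reingold, \emph{On the impossibility of
basing trapdoor functions on trapdoor predicates}, FOCS 2001.

\bibitem[HV24]{HV24}
L.~Huguenin-Dumittan and S.~Vaudenay, \emph{Impossibility of post-quantum
shielding black-box constructions of CCA from CPA}, IACR Communications
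in Cryptology \textbf{1} (2024), no.~1.

\bibitem[IR89]{IR89}
R.~Impagliazzo and S.~Rudich, \emph{Limits on the provable consequences
of one-way permutations}, STOC 1989.

\bibitem[KC96]{KC96}
B.~Kapron and S.~Cook, \emph{A new characterization of type 2
feasibility}, SIAM Journal on Computing \textbf{25} (1996), 117--132.

\bibitem[KW19]{KW19}
V.~Koppula and B.~Waters, \emph{Realizing chosen ciphertext security
generically in attribute-based encryption and predicate encryption},
CRYPTO 2019.

\bibitem[RTV04]{RTV04}
O.~Reingold, L.~Trevisan, and S.~Vadhan, \emph{Notions of reducibility
between cryptographic primitives}, TCC 2004.

\end{thebibliography}

\end{document}
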